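# A short proof that effective homology can be made equivariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group. Vokřínek proved that a non-equivariant strong equivalence between a free $\mathbb ZG$-complex and a locally finite complex can be turned algorithmically into an equivariant one. We give a self-contained proof of about a page. The new complex is defined by four recursive equations and verified by a two-line induction. No homotopy-coherent actions, bar resolution or perturbation lemma are needed, and the input need only be a domination.

## 1. The theorem and its history

### Conventions

We follow [V]. Fix a finite group $G$ and put $R=\mathbb ZG$. Complexes are non-negatively graded, and maps are only assumed additive unless they are called $R$-linear.

A *$\mathbb Z$-complex* is a complex of free abelian groups, and an *$R$-complex* is a complex of free $R$-modules. A complex is *locally finite* if it is finitely generated in each degree. It is *locally effective* if its elements have finite encodings and its module operations and differential are computable. As in [V, §3], a free module in this setting comes with an algorithm that expands elements in a fixed homogeneous basis.

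A *reduction* $T\Rightarrow A$ consists of chain maps $\alpha\colon T\to A$ and $\beta\colon A\to T$ and a map $\eta\colon T\to T$ of degree $1$, such that
$$\alpha\beta=1,\qquad d\eta+\eta d=1-\beta\alpha,\qquad \alpha\eta=0,\qquad \eta\beta=0,\qquad \eta^2=0 .$$
A *strong equivalence* $M\Leftrightarrow N$ is a pair of reductions $M\Leftarrow T\Rightarrow N$. It is locally effective if its complexes are locally effective and its maps are computable. A *contraction* of a complex $(Q,\partial)$ is a map $t$ of degree $1$ with $\partial t+t\partial=1$.

**Theorem A** (Vokřínek [V, Theorem 1]). *There is an algorithm which, given a locally effective $R$-complex $M$ and a locally effective strong equivalence $M\Leftrightarrow N$ of $\mathbb Z$-complexes, constructs an $R$-linear locally effective strong equivalence $M\Leftrightarrow N'$. If $N$ is locally finite, so is $N'$.*

We prove it under a weaker hypothesis.

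**Theorem B.** *There is an algorithm with the following input and output.*

*The input is a locally effective $R$-complex $M$, a locally effective $\mathbb Z$-complex $N$, computable chain maps $f\colon M\to N$ and $g\colon N\to M$, and a computable map $h\colon M\to M$ of degree $1$ with*
$$dh+hd=1-gf. \tag{1}$$

*The output is an $R$-linear locally effective strong equivalence $M\Leftarrow T\Rightarrow P$ of $R$-complexes, where*
$$\operatorname{rank}_R P_n=\sum_{k=0}^n |G|^k\operatorname{rank}_{\mathbb Z}N_{n-k}. \tag{2}$$

To deduce Theorem A, let $(\alpha_1,\beta_1,\eta_1)$ and $(\alpha_2,\beta_2,\eta_2)$ be the given reductions onto $M$ and $N$. The maps $f=\alpha_2\beta_1$, $g=\alpha_1\beta_2$ and $h=\alpha_1\eta_2\beta_1$ satisfy (1), and we take $N'=P$.

### Previous proofs

Vokřínek replaces $R$ by a differential graded algebra $R_\infty$ and transfers $R_\infty$-actions along reductions in both directions. He then strictifies the resulting modules and homotopy-coherent maps.

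Šimková [Š] later gave another algorithm, using extension of scalars, the bar construction and the perturbation lemma. I have seen only the abstract and keywords of that article. The comparison below is therefore with the perturbation argument as Filakovský [F] gives it for diagrams over finite categories. Adapted to $R$-complexes and completed by step 5, which comes from [V], it is the simplest earlier proof I know.

1. Construct the bar resolution $B\to M$ and verify that it is a resolution.
2. Tensor the given strong equivalence with the modules $R^{\otimes(k+1)}$, shift by $k$, and sum over $k$.
3. Lift the bar differential to the middle complex by the easy perturbation lemma.
4. Check nilpotence, and push the differential down by the basic perturbation lemma.
5. Use freeness to turn $B\to M$ into an $R$-linear reduction.
6. Compose reductions.

### What is new

The contribution is the proof. We define $P$ and a map $\varphi\colon P\to M$ by one simultaneous recursion, whose defining equations already say that $\varphi$ is a non-equivariant homotopy equivalence. Of the six steps above, only the elementary argument behind step 5 remains. The others, including both perturbation lemmas, are replaced by a two-line induction and a mapping cylinder. Nothing is assumed about $fg$, $fh$, $hg$ or $h^2$. The ranks (2) are the same as in [V].

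The ingredients have precedents. Defining a differential through a prescribed homotopy is the classical way to introduce the bar construction, going back to Eilenberg, Mac Lane and Cartan; see [M]. Unrolled, $P$ has the same underlying graded module as Vokřínek's complex. An identity of the same form as our formula for $ds$ occurs in [V, §8], as a consequence of his construction. Mapping cylinders and the devices in Step 3 below are standard; compare [V, §3]. We prove everything we use.

## 2. Proof of Theorem B

The idea is to enlarge $g(N)\subseteq M$ until it is closed under both $G$ and $h$. Since $h$ raises degree, this preserves local finiteness. To obtain free modules we carry out the enlargement formally, with symbols $i$ and $s$ standing for $g$ and $h$.

### Step 1. The complex $P$

Put $P_n=0$ for $n<0$, and for $n\ge 0$ put
$$P_n=R\otimes_{\mathbb Z}(N_n\oplus P_{n-1}),$$
with $R$ acting on the first factor. Define additive maps $i\colon N_n\to P_n$ and $s\colon P_{n-1}\to P_n$ by $iy=1\otimes(y,0)$ and $sp=1\otimes(0,p)$.

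An $R$-basis of $P_n$ consists of the elements $ib$ and $s(\gamma e)$, where $b$ runs through the basis of $N_n$, $\gamma$ through $G$, and $e$ through the $R$-basis of $P_{n-1}$. This gives (2).

By recursion on $n$, define $R$-linear maps $\varphi\colon P_n\to M_n$ and $d\colon P_n\to P_{n-1}$ through their values on generators:
$$\varphi i=g,\qquad \varphi s=h\varphi,\qquad d\,i=i\,d,\qquad ds=1-if\varphi-sd. \tag{3}$$
The right-hand sides use the new maps $\varphi$ and $d$ only on $P_{n-1}$.

We claim that $\varphi d=d\varphi$ and $d^2=0$. By $R$-linearity it suffices to check this on $iN_n$ and $sP_{n-1}$. On $iN_n$ it holds because $g$ is a chain map and $N$ is a complex. On $sP_{n-1}$, assuming the claim on $P_{n-1}$, we have
$$\begin{aligned}
\varphi ds&=\varphi-gf\varphi-h\varphi d=(1-gf-hd)\varphi=dh\varphi=d\varphi s,\\
d^2s&=d-if\varphi d-dsd=(1-if\varphi-ds)d=sd^2=0 .
\end{aligned}$$
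So $P$ is an $R$-complex and $\varphi$ is an $R$-linear chain map.

### Step 2. The complex $T$

Let $T$ be the mapping cylinder of $\varphi$:
$$T_n=P_n\oplus P_{n-1}\oplus M_n,\qquad d(x,p,m)=(dx-p,\;-dp,\;dm+\varphi p).$$
It is an $R$-complex, and its first and last summands $P$ and $M$ are subcomplexes. Both quotients have explicit additive contractions. We write $\partial$ for their differentials.

On $T/M$, put $t(x,p)=(0,-x)$. Then
$$(\partial t+t\partial)(x,p)=(x,dx)+(0,p-dx)=(x,p).$$

On $T/P$, put $t(p,m)=(ifm-sp,\;hm)$. Then
$$\begin{aligned}
\partial t(p,m)&=(dsp-ifdm,\;\;dhm+gfm-h\varphi p),\\
t\partial(p,m)&=(ifdm+if\varphi p+sdp,\;\;hdm+h\varphi p).
\end{aligned}$$
The sum is $(p,m)$ by (3) and (1).

### Step 3. The two reductions

Let $A$ be either of the subcomplexes $M$ and $P$. Write $T=A\oplus Q$ as graded $R$-modules, where $Q$ is the sum of the other two summands. Identify the free module $Q$ with the complex $(T/A,\partial)$, and let $t$ be its contraction from Step 2.

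**(a) An $R$-linear contraction.** Define an $R$-linear map $\sigma\colon Q_n\to Q_{n+1}$ by recursion on $n$, putting
$$\sigma e=t(e-\sigma\partial e) \tag{4}$$
for each basis element $e$. Suppose that $\partial\sigma+\sigma\partial=1$ on $Q_{n-1}$, which is vacuous for $n=0$. Then $z=e-\sigma\partial e$ is a cycle, since $\partial z=(1-\partial\sigma)\partial e=\sigma\partial^2e=0$. Hence $\partial\sigma e=\partial tz=z$. So $\partial\sigma+\sigma\partial=1$ holds on the basis, and therefore on $Q_n$.

**(b) A square-zero contraction.** By (a), $\partial\sigma\partial=\partial$. Thus the $R$-linear map $\tau=\sigma\partial\sigma$ satisfies
$$\partial\tau+\tau\partial=\partial\sigma+\sigma\partial=1,\qquad \tau^2=\sigma(1-\sigma\partial)\sigma\partial\sigma=0 .$$

**(c) The reduction.** Put $\eta=0\oplus\tau$ on $T=A\oplus Q$, and let $\alpha=1-d\eta-\eta d$. This is an $R$-linear chain map. It is the identity on $A$, and it takes values in $A$ because it induces $1-\partial\tau-\tau\partial=0$ on $T/A$. Moreover $\eta A=0$ and $\eta^2=0$, so
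$$\alpha\eta=\eta-\eta d\eta=\eta\alpha=0 .$$
With $\beta\colon A\to T$ the inclusion, $(\alpha,\beta,\eta)$ is an $R$-linear reduction $T\Rightarrow A$.

Taking $A=M$ and $A=P$ gives $M\Leftarrow T\Rightarrow P$. The displayed formulas are the algorithm. Its only recursions are (3) and (4), and each evaluation makes finitely many recursive calls, all in lower degree. Hence all the maps are computable. ∎

## 3. Complements

Theorem A is now proved. This section shows that the argument also covers the two supplementary claims of [V], on running time and on differential graded algebras.

### Polynomial time

Fix $G$ and a degree $n$, and store chains as lists of basis elements with binary coefficients. Unroll (3) and (4). Each output map in degree $n$ is then obtained from the input maps in bounded degrees, together with inclusions and projections, by a bounded number of sums, compositions and $R$-linear extensions from a basis. Each of these operations preserves polynomial running time. So if the input algorithms are polynomial in each fixed degree, the output algorithms are too.

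### Differential graded algebras

**Proposition.** *Let $R$ be a locally effective, non-negatively graded differential graded algebra that is free as a graded abelian group. Let $M$ be a locally effective dg $R$-module that is free as a graded $R$-module. From $N,f,g,h$ as in Theorem B one can construct an $R$-linear locally effective strong equivalence $M\Leftrightarrow P$, all of whose terms are free as graded $R$-modules. If $R$ and $N$ are locally finite, so is $P$.*

Here a map $u$ is $R$-linear if $u(rx)=(-1)^{|u||r|}r\,u(x)$. The suspension $\Sigma Q$ has $(\Sigma Q)_n=Q_{n-1}$, differential $-\partial$, and action $r\cdot b=(-1)^{|r|}rb$.

*Proof.* Define $V$ and $P=R\otimes V$ recursively by
$$V_n=N_n\oplus P_{n-1},\qquad P_n=\bigoplus_{k=0}^n R_k\otimes V_{n-k}.$$
The finiteness claim follows by induction. Define $\varphi$ and $d$ on $V$ by (3). Extend $\varphi$ linearly and $d$ by the Leibniz rule.

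The maps $d^2$ and $d\varphi-\varphi d$ are $R$-linear, so the induction in Step 1 is unchanged. Step 2 is unchanged, with $\Sigma P$ as the middle summand of $T$. Steps 3(a) and 3(c) are unchanged because $\partial\sigma+\sigma\partial$ and $d\eta+\eta d$ are $R$-linear.

Only Step 3(b) needs replacing, since $\sigma\partial\sigma$ need not be $R$-linear when $R$ has a nonzero differential. Suppose that a dg module $Q$ has an $R$-linear contraction $\sigma$. On $Q\oplus\Sigma Q$ put
$$\tau(a,b)=(\sigma c,\,c),\qquad\text{where } c=a-\sigma b .$$
This map is $R$-linear and has square zero. It is a contraction, since
$$(\partial\tau+\tau\partial)(a,b)=(\partial\sigma c,\,-\partial c)+(\sigma\partial c+\sigma b,\;\partial c+b)=(a,b).$$
The same applies to each $\Sigma^kQ$, which has the $R$-linear contraction $(-1)^k\sigma$.

Now take $Q=T/P$ and $T'=T\oplus\bigoplus_{k\ge1}\Sigma^kQ$. The sum is finite in each degree, and
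$$\begin{aligned}
T'/P&=(Q\oplus\Sigma Q)\oplus(\Sigma^2Q\oplus\Sigma^3Q)\oplus\cdots,\\
T'/M&=T/M\oplus(\Sigma Q\oplus\Sigma^2Q)\oplus(\Sigma^3Q\oplus\Sigma^4Q)\oplus\cdots .
\end{aligned}$$
Each bracket has an $R$-linear square-zero contraction. So does $T/M$, namely the map $t$ of Step 2. Step 3(c) therefore gives $M\Leftarrow T'\Rightarrow P$. ∎
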